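\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title[A short proof of the Batalin-Vilkovisky identity]{A short proof that the
Hochschild cohomology of a Frobenius algebra with semisimple Nakayama automorphism
is a Batalin-Vilkovisky algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, over an arbitrary field, of the theorem of T.~Lambre, G.~Zhou
and A.~Zimmermann on the Batalin-Vilkovisky structure of the Hochschild cohomology
of a Frobenius algebra with semisimple Nakayama automorphism. To each invariant
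Hochschild cocycle we attach a cocycle on the tensor square of the bar resolution.
The Batalin-Vilkovisky identity follows by composing it with two homotopic maps.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of M.~Gerstenhaber \cite{Ger}, the Hochschild cohomology $HH^*(A)$ of an
algebra $A$ over a field $k$ carries a graded commutative product and a compatible
Lie bracket of degree $-1$. Sometimes the bracket measures how far an operator
$\Delta$ of square zero is from being a derivation of the product. One then speaks
of a Batalin-Vilkovisky (BV) algebra.

This happens for symmetric algebras by work of T.~Tradler \cite{Tra}, for Calabi-Yau
algebras by work of V.~Ginzburg \cite{Gin}, and for twisted Calabi-Yau algebras with
semisimple twist by work of N.~Kowalzig and U.~Kr\"ahmer \cite{KK}. The following
theorem is due to T.~Lambre, G.~Zhou and A.~Zimmermann \cite{LZZ}; a closely related
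result was found independently by Y.~Volkov \cite{Vol1}.

\begin{Thm}\label{main}
If the Nakayama automorphism of a Frobenius $k$-algebra $A$ is semisimple, that is,
diagonalisable over an algebraic closure of $k$, then the Gerstenhaber algebra
$HH^*(A)$ is a BV algebra.
\end{Thm}

The difficulty lies in the identity which relates $\Delta$ to the bracket, and the
three proofs known to us all import it. In \cite{LZZ} it is obtained by dualising a
Tamarkin-Tsygan calculus with twisted coefficients, which rests on \cite{KK}, and then
descending from the algebraic closure. Volkov refers to the computation of
\cite[Section 2]{Tra}, where a doubly indexed sum of cochains is differentiated and
three families of terms are regrouped. Kowalzig \cite[Corollary 6.7]{Kow} treats the
diagonalisable case through cyclic operads with multiplication, for which the
identity is a theorem of L.~Menichi \cite{Men}.

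We replace these arguments by the following one. Let $\mu:P\to A$ be the normalised
bar resolution and $c:P\to P\ot_AP$ its diagonal. A cocycle $f$ of degree $p$ gives a
homotopy between $\mu\ot f$ and $f\ot\mu$. If $f$ commutes with the Nakayama
automorphism, then exchanging the two tensor factors by means of the Frobenius form
gives a homotopy in the opposite direction. The sum of the two is therefore a
\emph{cocycle} $E_f:P\ot_AP\to A$, and we put $\Delta f=E_f\,c$. For a second such
cocycle $g$, of degree $q$, there is an equality of cochains
\[
\Delta(f\cup g)+(-1)^p[f,g]=E_f\,m_g+(-1)^{pq}E_g\,m_f ,
\]
where $m_g:P\to P\ot_AP$ cuts a word into three pieces and applies $g$ to the middle
one. Up to homotopy one may apply $g$ to the last piece instead. As $E_f$ is a
cocycle, $E_f\,m_g$ is thus cohomologous to $\Delta f\cup g$, and the BV identity
follows.

Section~\ref{s1} contains what we need about the bar resolution of an arbitrary
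algebra. The exchange of tensor factors is defined in Section~\ref{s2}. In
Section~\ref{s3} we construct $E_f$ and prove the equality above. Semisimplicity
enters only in Section~\ref{s4}, where the theorem is deduced, and Section~\ref{s5}
gives two illustrations. Apart from the basic properties of the bar resolution, the
only result we quote is Gerstenhaber's theorem.

In the whole text an unadorned $\ot$ means $\ot_A$. The signs in the Hochschild
differential, the cup product, the bracket and the BV identity are those of \cite{LZZ}.

\begin{Rem}
Several ingredients are known. Up to sign, $\Delta$ is the operator of \cite{Vol1},
which is dual to the twisted Connes operator used in \cite{KK,LZZ}.
Proposition~\ref{delta}(2) is \cite[Lemma 1]{Vol1}, and invariant cochains are used in
both \cite{LZZ} and \cite{Vol1}. Splitting $\Delta(f\cup g)$ into two halves comes from
\cite{Tra}, following M.~Chas and D.~Sullivan \cite{CS}. The description of the circle
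product by the map $s$ below, and the homotopy $s\,m_g$, appear in the work of C.~Negron
and S.~Witherspoon \cite{NW}. Writing Connes' operator by means of a diagonal, a flip
and a homotopy goes back to D.~Kaledin \cite{Kal}; see also \cite[Section 7]{Vol2}.
What we have not found in the literature is the derivation of the BV identity from
the cocycle $E_f$.
\end{Rem}

\section{Gerstenhaber algebras, BV algebras and the bar resolution}\label{s1}

In this section $A$ is any associative unital $k$-algebra.

\subsection{Hochschild cohomology}

By a \emph{map} between chain complexes of $A$-bimodules we mean a homogeneous
bimodule homomorphism $\varphi$, and $|\varphi|=p$ means that $\varphi$ lowers degrees
by $p$. We regard $A$ as a complex in degree $0$ and identify $A\ot X=X=X\ot A$. We put
\[
\delta\varphi=d\varphi-(-1)^{|\varphi|}\varphi d,\qquad
(\varphi\ot\psi)(x\ot y)=(-1)^{|\psi||x|}\varphi(x)\ot\psi(y).
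\]
Then $(\varphi\ot\psi)(\varphi'\ot\psi')=(-1)^{|\psi||\varphi'|}\varphi\varphi'\ot\psi\psi'$,
and $\delta$ satisfies the graded Leibniz rule for composition and for $\ot$. We call
$\varphi$ a \emph{cocycle} if $\delta\varphi=0$, and we write $\varphi\sim\psi$ if
$\varphi-\psi$ is in the image of $\delta$.

Let $\ol A=A/k1$. The normalised bar resolution $P$ has terms
$P_n=A\ot_k\ol A^{\ot_kn}\ot_kA$, spanned by the words $a[a_1|\cdots|a_n]b$, and
differential
\[
d[a_1|\cdots|a_n]=a_1[a_2|\cdots|a_n]+\sum_{i=1}^{n-1}(-1)^i[a_1|\cdots|a_ia_{i+1}|\cdots|a_n]
+(-1)^n[a_1|\cdots|a_{n-1}]a_n .
\]
Its augmentation $\mu:P\to A$ and its diagonal $c:P\to P\ot P$ are the cocycles of
degree $0$ given by
\[
\mu[\;]=1,\qquad c[a_1|\cdots|a_n]=\sum_{i=0}^n[a_1|\cdots|a_i]\ot[a_{i+1}|\cdots|a_n].
\]
They satisfy $(c\ot1)c=(1\ot c)c$ and $(\mu\ot1)c=1=(1\ot\mu)c$.

The Hochschild cohomology $HH^*(A)$ is the cohomology of $(C^*,\delta)$, where
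$C^p=\Hom_{A^e}(P_p,A)$ is the space of maps $P\to A$ of degree $p$. For $f\in C^p$ and
$g\in C^q$ one sets
\[
f\cup g=(f\ot g)c,\qquad [f,g]=f\circ g-(-1)^{(p-1)(q-1)}g\circ f,
\]
where $\circ$ always denotes the circle product
\[
(f\circ g)[a_1|\cdots|a_{p+q-1}]=\sum_{i=0}^{p-1}(-1)^{(q-1)i}
f\big[a_1|\cdots|a_i\,\big|\,g[a_{i+1}|\cdots|a_{i+q}]\,\big|\cdots|a_{p+q-1}\big].
\]
Gerstenhaber's theorem \cite{Ger} says that $\cup$ and $[\ ,\ ]$ make $HH^*(A)$ a
Gerstenhaber algebra: the product is associative and graded commutative, with unit the
class of $\mu$, the bracket is a graded Lie bracket of degree $-1$, and each
$[\alpha,-]$ is a graded derivation of the product.

\begin{Def}
A \emph{BV algebra} is a Gerstenhaber algebra with a linear operator $\Delta$ of
degree $-1$ such that $\Delta^2=0$, $\Delta(1)=0$ and, for homogeneous $\alpha$ and $\beta$,
\begin{equation}\label{BV}
[\alpha,\beta]=(-1)^{|\alpha|+1}\big(\Delta(\alpha\cup\beta)-\Delta\alpha\cup\beta
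-(-1)^{|\alpha|}\alpha\cup\Delta\beta\big).
\end{equation}
\end{Def}

\subsection{Concatenation of words}

Let $s:P\ot P\to P$ be the map of degree $-1$ given by
\[
s\big([a_1|\cdots|a_i]\ot b\,[b_1|\cdots|b_j]\big)=(-1)^i[a_1|\cdots|a_i|b|b_1|\cdots|b_j].
\]

\begin{Lem}\label{concat}
We have
\[
\delta s=\mu\ot1-1\ot\mu,\qquad sc=0,\qquad cs=(s\ot1)(1\ot c)+(1\ot s)(c\ot1).
\]
\end{Lem}

\begin{proof}
Let $x=[a_1|\cdots|a_i]$ and $y=b[b_1|\cdots|b_j]$. The first $i+1$ terms of
$ds(x\ot y)$ add up to $-s(dx\ot y)$ if $i>0$, and to $\mu(x)y$ if $i=0$. The remaining
$j+1$ terms add up to $-(-1)^is(x\ot dy)$ if $j>0$, and to $-x\mu(y)$ if $j=0$. As
$\delta s=ds+sd$, this is the first formula. The second holds because every term of
$sc$ contains the letter $1$, which is zero in $\ol A$. The third says that a cut of the
word $s(x\ot y)$ falls either after or before the letter $b$.
\end{proof}

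\subsection{Applying a cochain to a piece of a word}

To $g\in C^q$ we attach the maps
\[
\ell_g=(g\ot1)c,\qquad r_g=(1\ot g)c,\qquad m_g=(1\ot g\ot1)(c\ot1)c,
\]
which apply $g$ on the left, on the right and in the middle. The first two go from
$P$ to $P$, and the third from $P$ to $P\ot P$. Coassociativity of $c$ gives
\begin{equation}\label{coass}
(r_g\ot1)c=m_g=(1\ot\ell_g)c,\qquad (1\ot r_g)c=c\,r_g .
\end{equation}
For $f\in C^p$, the definitions of the two products read
\begin{equation}\label{products}
f\cup g=f\,r_g,\qquad f\circ g=fs\,m_g .
\end{equation}
(In the term of index $i$ of $f\circ g$, the sign $(-1)^{qi}$ comes from $m_g$ and the
sign $(-1)^i$ from $s$.) Composing the formula for $cs$ with $f\ot g$, we obtain
\begin{equation}\label{split}
\begin{aligned}
(f\cup g)s&=(-1)^q(fs\ot g)(1\ot c)+(f\ot gs)(c\ot1)\\
&=(-1)^qfs\,(1\ot r_g)+(-1)^{p(q-1)}gs\,(\ell_f\ot1).
\end{aligned}
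\end{equation}

\begin{Lem}\label{slide}
If $F:P\ot P\to A$ and $g:P\to A$ are cocycles, then $F\,m_g\sim(Fc)\cup g$.
\end{Lem}

\begin{proof}
Since $m_g$ is a cocycle, the map $h=s\,m_g$ satisfies
$\delta h=(\mu\ot1-1\ot\mu)m_g=\ell_g-r_g$. By \eqref{coass} it follows that
$m_g-c\,r_g=\delta\big((1\ot h)c\big)$. Since $F$ is a cocycle,
$F\,m_g\sim Fc\,r_g=(Fc)\cup g$.
\end{proof}

\section{The flip associated with the Nakayama automorphism}\label{s2}

From now on $A$ is a Frobenius algebra. Thus $A$ is finite dimensional and is equipped
with a linear form $\eps$ such that $\langle a,b\rangle=\eps(ab)$ is non-degenerate.
The Nakayama automorphism $\nu$ is determined by
\begin{equation}\label{nak}
\eps(ab)=\eps(b\,\nu(a)).
\end{equation}
We let $\nu$ act on $P$ by applying it to all entries of a word, including the two
outer coefficients. This action commutes with $d$, $\mu$ and $c$. For $f\in C^p$ put
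$f^\nu=\nu^{-1}f\nu\in C^p$, and call $f$ \emph{invariant} if $f^\nu=f$. If $f$ and $g$
are invariant, then $r_g$ commutes with $\nu$, and $f\cup g$ is invariant.

\begin{Lem}\label{forms}
For any bimodule $X$, the assignment $F\mapsto\eps F$ is a bijection from
$\Hom_{A^e}(X,A)$ to the set of linear forms $\lambda$ on $X$ such that
$\lambda(ax)=\lambda(x\,\nu(a))$ for all $a\in A$ and $x\in X$.
\end{Lem}

\begin{proof}
The form $\eps F$ has this property by \eqref{nak}. Conversely, given $\lambda$, we are
forced to define $F(x)$ by $\eps(aF(x))=\lambda(ax)$ for all $a\in A$. This $F$ is left
$A$-linear, and it is right $A$-linear because
\[
\eps\big(aF(x\,\nu(b))\big)=\lambda(ax\,\nu(b))=\lambda(bax)=\eps(baF(x))
=\eps\big(aF(x)\nu(b)\big).\qedhere
\]
\end{proof}

Let $\tau$ be the chain endomorphism $x\ot_ky\mapsto(-1)^{|x||y|}y\ot_k\nu x$ of
$P\ot_kP$. For a map $F:P\ot P\to A$, consider the linear form $\lambda=\eps F\tau$ on
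$P\ot_kP$, that is,
\[
\lambda(x,y)=(-1)^{|x||y|}\eps F(y\ot\nu x).
\]
We have $\lambda(xa,y)=\lambda(x,ay)$ by \eqref{nak}, and
$\lambda(ax,y)=\lambda(x,y\,\nu(a))$ because $F$ is defined on the tensor product
over $A$. So $\lambda$ descends to $P\ot P$ and Lemma~\ref{forms} applies to it.

\begin{Def}
The \emph{flip} of $F$ is the unique map $\rho(F):P\ot P\to A$ with
$\eps\rho(F)=\eps F\tau$. It has the same degree as $F$.
\end{Def}

\begin{Lem}\label{flip}
Let $f:P\to A$, $F:P\ot P\to A$ and $\varphi:P\to P$ be maps.
\begin{enumerate}
\item $\rho(\delta F)=\delta\rho(F)$.
\item $\rho(f\ot\mu)=\mu\ot f$ and $\rho(\mu\ot f)=f^\nu\ot\mu$.
\item $\rho(F(\varphi\ot1))=\rho(F)(1\ot\varphi)$. If $\varphi$ commutes with $\nu$, then
also $\rho(F(1\ot\varphi))=\rho(F)(\varphi\ot1)$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Lemma~\ref{forms} it suffices to compare the two sides after applying $\eps$.
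Then (1) holds because $\tau$ commutes with $d$. Part (2) consists of the two cases
\[
\eps\big(f(y)\,\nu\mu(x)\big)=\eps\big(\mu(x)f(y)\big),\qquad
\eps\big(\mu(y)\,\nu f^\nu(x)\big)=\eps\big(f^\nu(x)\mu(y)\big)
\]
of \eqref{nak}; no signs occur, since $\mu$ vanishes outside degree $0$. For (3) use
$(\varphi\ot_k1)\tau=\tau(1\ot_k\varphi)$ and, when $\varphi\nu=\nu\varphi$,
$(1\ot_k\varphi)\tau=\tau(\varphi\ot_k1)$.
\end{proof}

\section{The Hochschild cochains of a Frobenius algebra}\label{s3}

No hypothesis on $\nu$ is made in this section.

\subsection{The operator $\Delta$}

\begin{Def}
For $f\in C^p$ put
\[
E_f=(-1)^p\big(fs+\rho(fs)\big):P\ot P\to A,\qquad \Delta f=E_f\,c\in C^{p-1}.
\]
\end{Def}

Since $sc=0$, we also have $\Delta f=(-1)^p\rho(fs)\,c$.

\begin{Prop}\label{delta}
Let $f\in C^p$.
\begin{enumerate}
\item $\delta E_f+E_{\delta f}=(f^\nu-f)\ot\mu$. In particular, $E_f$ is a cocycle
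whenever $f$ is an invariant cocycle.
\item $\delta\Delta f+\Delta\delta f=f^\nu-f$.
\item $\Delta\Delta f=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1). The Leibniz rule and Lemma~\ref{concat} give
\[
(-1)^p\delta(fs)+(-1)^{p+1}(\delta f)s=f\,\delta s=\mu\ot f-f\ot\mu .
\]
Add to this equation its image under $\rho$. By Lemma~\ref{flip}(1) the left hand side
becomes $\delta E_f+E_{\delta f}$, and by Lemma~\ref{flip}(2) the right hand side becomes
$(\mu\ot f-f\ot\mu)+(f^\nu\ot\mu-\mu\ot f)$.

(2). Compose (1) with $c$.

(3). For $u\in C^{n+1}$, evaluating $\eps\Delta u=(-1)^{n+1}\eps\rho(us)c$ on the word
$a_0[a_1|\cdots|a_n]$ gives
\begin{equation}\label{explicit}
\eps\big(a_0\cdot(\Delta u)[a_1|\cdots|a_n]\big)=
-\sum_{i=0}^n(-1)^{ni}\,\eps u[a_{i+1}|\cdots|a_n|\nu a_0|\nu a_1|\cdots|\nu a_i].
\end{equation}
The right hand side is zero when $a_0=1$. Hence $\eps\Delta f$ vanishes on every word of
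the form $[b_1|\cdots|b_{p-1}]$. Now \eqref{explicit} for $u=\Delta f$ and the
non-degeneracy of the form give $\Delta\Delta f=0$.
\end{proof}

\subsection{The value of $\Delta$ on a cup product}

\begin{Prop}\label{key}
For invariant cochains $f\in C^p$ and $g\in C^q$ we have
\[
\Delta(f\cup g)+(-1)^p[f,g]=E_f\,m_g+(-1)^{pq}E_g\,m_f .
\]
\end{Prop}

\begin{proof}
Applying Lemma~\ref{flip}(3) to \eqref{split} gives
\[
\rho\big((f\cup g)s\big)=(-1)^q\rho(fs)(r_g\ot1)+(-1)^{p(q-1)}\rho(gs)(1\ot\ell_f).
\]
Compose with $(-1)^{p+q}c$ and use \eqref{coass}. This yields the first of the two
equalities
\begin{align*}
\Delta(f\cup g)&=(-1)^p\rho(fs)\,m_g+(-1)^{pq+q}\rho(gs)\,m_f,\\
(-1)^p[f,g]&=(-1)^pfs\,m_g+(-1)^{pq+q}gs\,m_f .
\end{align*}
The second is the definition of the bracket, by \eqref{products}. Their sum is the
assertion.
\end{proof}

\section{Proof of the main result}\label{s4}

Suppose now that $\nu$ is semisimple. To prove Theorem~\ref{main} we show that $\Delta$
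induces an operator on $HH^*(A)$, and then that this operator satisfies \eqref{BV}.

\begin{Lem}\label{invariant}
The invariant cochains form a subcomplex of $C^*$ which is stable under $\Delta$, and
its inclusion in $C^*$ is a quasi-isomorphism.
\end{Lem}

\begin{proof}
Put $Tf=f^\nu-f$. By Proposition~\ref{delta} we have $T=\delta\Delta+\Delta\delta$ and
$\Delta^2=0$. So $T$ commutes with $\delta$ and $\Delta$, and both operators preserve
$\ker T$ and $\im T$. Over an algebraic closure of $k$, the automorphism $\nu$ is
diagonalisable on $A$ and on $\ol A$, so $T$ is diagonalisable on the finite
dimensional space $C^n\simeq\Hom_k(\ol A^{\ot_kn},A)$. Thus $T$ and $T^2$ have the same
rank on $C^n$. Ranks do not depend on the field, whence $C^*=\ker T\oplus\im T$ over $k$.
On the subcomplex $\im T$, the operator $T$ is both bijective and null-homotopic.
Therefore $\im T$ is acyclic.
\end{proof}

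\begin{proof}[Proof of Theorem~\ref{main}]
On invariant cochains $\Delta$ anticommutes with $\delta$, by
Proposition~\ref{delta}(2). By Lemma~\ref{invariant} it therefore induces an operator
$\Delta$ of degree $-1$ on $HH^*(A)$. We have $\Delta^2=0$ by
Proposition~\ref{delta}(3), and $\Delta(1)=0$ for degree reasons.

Represent two homogeneous classes by invariant cocycles $f\in C^p$ and $g\in C^q$. Their
product is represented by the invariant cocycle $f\cup g$. By
Proposition~\ref{delta}(1), $E_f$ and $E_g$ are cocycles. Proposition~\ref{key},
Lemma~\ref{slide} and graded commutativity give in turn
\begin{align*}
\Delta(f\cup g)+(-1)^p[f,g]&=E_f\,m_g+(-1)^{pq}E_g\,m_f\\
&\sim\Delta f\cup g+(-1)^{pq}\Delta g\cup f\\
&\sim\Delta f\cup g+(-1)^pf\cup\Delta g .
\end{align*}
This is \eqref{BV}.
\end{proof}

\section{Examples}\label{s5}

\begin{Ex}[Symmetric algebras]
If $\nu$ is the identity, then every cochain is invariant and Lemma~\ref{invariant} is
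not needed. By \eqref{explicit}, on $C^p$ the operator $\Delta$ is $(-1)^p$ times
Tradler's. So the argument also reproves \cite[Theorem 1]{Tra} over a field, in the
sign conventions of \cite{LZZ}.
\end{Ex}

\begin{Ex}[Quantum complete intersections]
As in \cite[Section 5.3]{LZZ}, let $A$ be generated by $X_1,\dots,X_N$ with relations
$X_i^{n_i+1}=0$ and $X_iX_j=q_{ij}X_jX_i$ for $i<j$, where $q_{ij}\in k^\times$. Let
$\eps$ be the coefficient of $X_1^{n_1}\cdots X_N^{n_N}$ in the basis of ordered
monomials. Then $\nu$ rescales each monomial, so Theorem~\ref{main} applies. The
derivation $\theta_i$ which multiplies a monomial by its degree in $X_i$ is an invariant
$1$-cocycle, and $\eps\theta_i\nu=n_i\eps$. Formula \eqref{explicit} with $n=0$ gives
$\Delta\theta_i=-n_i\cdot1$.
\end{Ex}

\end{document}
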